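# Exact saturation of the superfluid drag in the two-component Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

## Abstract

**We prove that the Andreev-Bashkin drag saturates in the exact ground state of the soft-core two-component Bose-Hubbard model at small hopping. The proof covers every dimension, every coupling $0<|U_{12}|<U$, every counterflow lobe and, for attraction, a window of chemical potentials between each pair of consecutive Mott lobes. The normalized drag differs from $-100\%$ (repulsion) or $+100\%$ (attraction) by an amount exponentially small in the linear size, and the one-body coherence decays exponentially. For $U_{12}=U$ at unit filling we also prove that the drag stays nonzero in the thermodynamic limit, and we determine its leading value. For $|U_{12}|<U$ our lower bound on the superfluid density decays with size, so there we prove saturation but not superfluidity itself.**

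## 1 Introduction

In a superfluid mixture, a phase gradient of one component drives a dissipationless current of the other [1]. On a lattice this drag is strongest in the counterflow superfluid (CFSF) and pair superfluid (PSF) phases [2–4], the first of which has been observed with cold atoms [5]. Its natural measure is

$$\varrho=\frac{n_{12}}{\sqrt{n_{s,1}\,n_{s,2}}}\in[-1,1],$$

where $n_{s,i}$ are the superfluid densities and $n_{12}$ is the drag density. Quantum Monte Carlo simulations give $\varrho=-1$ in the CFSF and $\varrho=+1$ in the PSF [6]. Chains have been studied with tensor networks [7], and hard-core bosons have been solved in the limit of vanishing hole density [8].

Colussi, Caleffi, Menotti and Recati [9] recovered both saturation values with a quantum Gutzwiller (QGW) theory. Their result is a numerical evaluation of Gaussian fluctuations, at selected couplings in two dimensions. In that approximation the Goldstone mode of the paired phases is flat. The PSF also shrinks to a line, on which the filling is fixed by an auxiliary field.

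To our knowledge, saturation has not been proved for the soft-core model. Insensitivity to a boundary twist is known for gapped systems [10], and single-species Mott phases have been treated by world-line methods [11,12]. The paired phases fall outside these results, because their on-site ground state is degenerate and one channel is expected to be gapless. For fermions, the gapless channel at strong coupling was controlled only recently, by a long multiscale analysis [13].

In this work we prove saturation without solving the gapless channel. Two estimates compete. A world line carrying the gapped charge is rare, whatever the other channel does. A neutral composite can wind around the system at a much smaller cost. This supports the QGW finding that gapped modes alone reproduce the saturation.

Section 2 introduces the model and the basic probability estimate. Section 3 treats the superfluid components and Section 4 the correlation functions. We conclude in Section 5. The appendices contain the longer derivations.

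## 2 Model and Theory

### 2.1 Hamiltonian and paired regimes

On the torus $(\mathbb Z/L\mathbb Z)^d$, with $d\ge1$, $L\ge48$ and $V=L^d$, we consider

$$H=\sum_x h_x-J\sum_b T_b,\qquad T_{xy}=\sum_{i=1}^2\big(a^\dagger_{i,x}a_{i,y}+\text{h.c.}\big),$$

$$h=\frac U2\sum_i n_i(n_i-1)+U_{12}n_1n_2-\mu(n_1+n_2)+\text{const}.$$

Here $b$ runs over nearest-neighbor bonds, and the constant makes $\min h=0$. Occupations are not truncated. Let $E$ be the lowest energy on the whole Fock space, and $\Psi$ any ground state with definite particle numbers $N_1,N_2$. By the Perron-Frobenius theorem, $\Psi$ is positive and unique in its sector.

We use $|U_{12}|$ as the energy unit and write $\sigma=\operatorname{sgn}U_{12}$. We take $U\ge1$ for repulsion and $U>1$ for attraction. Fix an integer $j\ge0$ and $0<\kappa\le1$, and assume

$$|\mu-\mu_j|\le\frac{1-\kappa}{2},\qquad \mu_j=Uj+\sigma\left(j+\tfrac12\right).\tag{1}$$

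For repulsion, $\mu_j$ is the center of the $J=0$ lobe with filling $2j+1$. For attraction, it is the boundary between fillings $2j$ and $2j+2$.

Constants $C,c>0$ may depend on the fixed parameters but never on $J$ or $L$. "Small $J$" means smaller than such a constant.

Set $m_i=n_i-j-\frac12$, $q=m_1+\sigma m_2$ and $p=m_1-\sigma m_2$. The integers $q$ and $p$ have opposite parity, and

$$h=\frac{U+1}{4}q^2+\frac{U-1}{4}p^2-(\mu-\mu_j)(m_1+m_2)+\text{const}.$$

We call $q$ the *charge*. It is the excess density for repulsion and $n_1-n_2$ for attraction. With $\lambda=\kappa/2$,

$$h\ge\lambda\ \text{ if }q\ne0,\qquad (n_1+n_2)^2\le C(1+h).\tag{2}$$

For repulsion, $m_1+m_2=q$ and the first bound is immediate. For attraction, compare a state with odd $q$ to the better of the neutral states $(0,p\pm1)$. This gives $h\ge\frac{U+1}4-\frac{U-1}4=\frac12$. For even $q\neq0$, compare with $(0,p)$.

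Every hop changes $q$ by $\pm1$ at both of its ends.

### 2.2 Superfluid matrix and world lines

Give species $i$ a phase $\theta_i$ per hop along the first axis. The superfluid matrix is defined by

$$E(\theta)-E=JV\sum_{ik}n_{ik}\theta_i\theta_k+O(\theta^4),\qquad n_{ii}=n_{s,i}.$$

This is the zero-temperature limit of the winding-number definition of Ref. [6]. We write $n[\mathbf c]=\sum_{ik}n_{ik}c_ic_k$.

Let $e=(\eta\to\eta')$ be a hop between occupation configurations, with bosonic matrix element $m(e)\ge1$. Let $\xi_i(e)\in\{0,\pm1\}$ be its species-$i$ displacement along the first axis, and set $w(e)=Jm(e)\Psi(\eta)\Psi(\eta')$. The eigenvalue equation gives, for any function $F$,

$$\langle F\Psi|H_\theta-E|F\Psi\rangle=\frac12\sum_e w(e)\big|F(\eta')-e^{i\theta\cdot\xi(e)}F(\eta)\big|^2.\tag{3}$$

Expanding to second order in $\theta$ yields

$$2JV\,n[\mathbf c]=\min_f\sum_e w(e)\big[\mathbf c\cdot\xi(e)-f(\eta')+f(\eta)\big]^2.\tag{4}$$

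In particular, the superfluid matrix is positive semidefinite.

The ground-state world lines form a stationary reversible Markov process $\eta_t$ with rates $w(e)/\Psi(\eta)^2$. A trajectory on $[0,t]$ has weight

$$\Psi(\eta_0)\Big[\prod_{\rm hops}Jm(e)\Big]e^{-\int_0^t(\sum_xh_x-E)\,ds}\,\Psi(\eta_t).\tag{5}$$

Let $X(t)$ be the sum of $\mathbf c\cdot\xi$ over its hops, and let $f$ minimize (4). The minimality condition says that $M=X(t)-f(\eta_t)+f(\eta_0)$ is a martingale, as in the standard decomposition of Ref. [14]. Thus $M$ is orthogonal to $f(\eta_0)$ and, by time reversal, to $f(\eta_t)$. It follows that

$$2JVt\,n[\mathbf c]=\mathbb E M^2=\mathbb E X(t)^2-\mathbb E\,[f(\eta_t)-f(\eta_0)]^2.\tag{6}$$

### 2.3 Charged fluctuations

Write $\tilde h=h\,\mathbb 1(h\ge\lambda)$. The following bound, proved in Appendix A, holds for a whole class of inhomogeneous Hamiltonians.

**Lemma 1.** *Let*

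$$H'=\sum_x(h_x-\alpha_x\tilde h_x)-\sum_bJ_bT_b+W,\qquad 0\le\alpha_x\le\tfrac34,\quad 0\le J_b\le\epsilon .$$

*Here $W$ is bounded and diagonal, and changes by at most $\lambda/8$ when the occupation of one site is changed. For small $\epsilon$, the ground states of $H'$ with definite particle numbers obey*

$$\langle\tilde h_x\rangle\le C\epsilon^2,\qquad|\langle T_b\rangle|\le C\epsilon,$$

*with $C$ independent of $\epsilon$, $\alpha_x$, $J_b$ and $W$.*

For $H$ itself we may take $\epsilon=J$. Then $\langle\tilde h_x\rangle\le CJ^2$, $\langle T_b\rangle\le CJ$ and $N_1+N_2\le CV$.

For a set $S$ of sites and $\epsilon\ge J$, define

$$H_S=H-\frac12\sum_{x\in S}\tilde h_x-(\epsilon-J)\sum_{b\cap S\ne\emptyset}T_b .$$

Apply Lemma 1 to $H'=H_S-\frac14\sum_{x\in S}\tilde h_x$, and use its ground state as a trial state for $H$. This gives $H'\ge E-C\epsilon^2|S|$. We fix $\epsilon$ once and for all, small enough that

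$$H_S-E+\frac{\lambda|S|}{6}\ \ge\ \frac14\sum_{x\in S}\tilde h_x\ \ge\ 0.\tag{7}$$

Set $g=\epsilon/J$, which is large, and cut time into slabs of length $\tau=(\ln g)/\lambda$. A *cell* $(x,k)$ is the site $x$ during slab $k$. It is *active* if $q_x\ne0$ at some time in that slab.

**Lemma 2.** *For any finite set $\mathcal S$ of cells, $\mathbb P(\text{all cells of }\mathcal S\text{ are active})\le g^{-|\mathcal S|/3}$.*

*Proof.* Let $S_k$ be the set of sites of $\mathcal S$ in slab $k$. Define

$$Y=\sum_k\Big[\frac12\sum_{x\in S_k}\int_{\text{slab }k}\tilde h_x\,dt+(\ln g)\,\#\{\text{hops in slab }k\text{ touching }S_k\}\Big].$$

By (5) and (7), with the product ordered in time,

$$\mathbb E\,e^Y=\Big\langle\Psi\Big|\prod_ke^{-\tau(H_{S_k}-E)}\Big|\Psi\Big\rangle\le g^{|\mathcal S|/6}.\tag{8}$$

An active cell is either charged throughout its slab or touched by a hop, and a hop touches only two cells. Hence $Y\ge\frac12|\mathcal S|\ln g$ on the event in question. Markov's inequality finishes the proof. ∎

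A *cluster* is a nearest-neighbor connected component of active cells. There are at most $C^m$ connected sets of $m$ cells through a given cell. A given cell therefore lies in a cluster of at least $m$ cells with probability at most $(Cg^{-1/3})^m$.

Both ends of a hop are active. So are both cells adjacent to a slab boundary at which $q_x\neq0$. Consequently *each cluster conserves its own charge*. A nonzero total charge would force a cluster to span arbitrarily many slabs, so $\sum_xq_x=0$ in $\Psi$.

## 3 Linear Response

### 3.1 The locked channel

The stiffness associated with the charge is

$$n_q=n[(1,\sigma)]=n_{s,1}+n_{s,2}+2\sigma n_{12}.$$

**Theorem 1.** *Under (1), for small $J$,*

$$0\le n_q\le(CJ)^{L/16}.$$

*Consequently $|n_{s,i}+\sigma n_{12}|\le(CJ)^{L/32}$ for $i=1,2$.*

*Proof.* Following Kohn's criterion for an insulator [15], we show that the transported charge is almost entirely a change of polarization. Take $\mathbf c=(1,\sigma)$, so that $X$ is the charge displacement, and form clusters within $K$ slabs.

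A cluster with fewer than $L$ cells misses some value of the first coordinate. Cutting the torus there gives a single-valued coordinate $u$ on the cluster, with $|u|\le L$. The contribution of this cluster to $X(K\tau)$ is the change of its dipole moment $\sum_xu(x)q_x$ between times $0$ and $K\tau$. All such clusters together contribute at most

$$L\sum_x\big(|q_x(0)|+|q_x(K\tau)|\big)\le CLV .$$

The remaining contribution is bounded by the number of hops in larger clusters. Let $\mathcal N$ count the hops touching one cell. Equation (8) gives $\mathbb E g^{\mathcal N}\le g^{1/6}$, hence $\|\mathcal N\|_4\le C$. By the Hölder and Minkowski inequalities,

$$\|X(K\tau)\|_2\le CV(L+Kz),\qquad z=(Cg^{-1/3})^{L/4}.$$

Choose $K=\lceil1/z\rceil$ and use (6) together with $1/(J\tau)\le Cg$:

$$n_q\le CVL^2gz\le C^Lg^{1-L/12}.$$

For $L\ge48$ this is the first claim. The second follows from the Cauchy-Schwarz bound $|n_{s,i}+\sigma n_{12}|^2\le n_{s,i}\,n_q$. Indeed, taking $f=0$ in (4) gives $n_{s,i}\le CJ$. ∎

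Only (2) and the positivity of the hopping amplitudes entered this proof. It therefore also applies to unequal hoppings, intraspecies couplings and chemical potentials, whenever (2) holds.

### 3.2 Saturation of the drag

To control the ratio $\varrho$ we need a lower bound on its denominator. For attraction this requires a filling strictly between the two Mott values. We write $\mu=\mu_j+\nu J^2$, with $\nu$ fixed in the window

$$-d\Big[\Gamma-\frac{4j(j+1)}U\Big]<\nu<d\Big[\Gamma-\frac{4(j+1)(j+2)}U\Big],\qquad \Gamma=4(j+1)^2+\frac{2j(j+2)}{2U-1}.\tag{9}$$

This window is nonempty for every $U>1$. For $j=0$, in the original units, it reads

$$-\frac{4dJ^2}{|U_{12}|}<\mu-\frac{U_{12}}2<\frac{4dJ^2}{|U_{12}|}-\frac{8dJ^2}{U}.$$

It takes the place of the zero-width PSF line of Ref. [9].

**Theorem 2.** *Let $0<|U_{12}|<U$. Assume (1) for repulsion and (9) for attraction. There are $J_0>0$ and $L_0$ such that, for all $0<J\le J_0$ and $L\ge L_0$,*

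$$n_{s,1}\ge J^{L/100},\qquad 0\le1+\sigma\varrho\le J^{L/25}.$$

*Thus, at fixed $J$ and as $L\to\infty$, $\varrho\to-1$ for repulsion and $\varrho\to+1$ for attraction.*

*Proof.* The lower bound on $n_{s,1}$ is derived in Appendix B. Theorem 1 gives $n_q\le J^{L/20}$ for small $J$, so $n_q\le n_{s,1}/4$. Both terms in the identity

$$n_q=\big(\sqrt{n_{s,1}}-\sqrt{n_{s,2}}\big)^2+2\sqrt{n_{s,1}n_{s,2}}\,(1+\sigma\varrho)$$

are nonnegative. The first gives $n_{s,2}\ge n_{s,1}/4$. The second then gives $1+\sigma\varrho\le n_q/n_{s,1}\le J^{L/25}$. ∎

### 3.3 Nonzero drag in the thermodynamic limit

Let $U_{12}=U$ and $j=0$. The Hamiltonian then ignores the species labels. One positive symmetric wave function is the ground state for every division of the particles into two species [16]. By Section 2.3 there are $V$ particles, and we write $\rho_i=N_i/V$.

**Theorem 3.** *Under (1), for small $J/U$ and uniformly in $L$, $N_1$ and $N_2$,*

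$$n_{12}=-\frac{2J}{U}\,\rho_1\rho_2\,\frac{V}{V-1}\,\big[1+O(J/U)\big],\qquad n_{s,i}=-n_{12}+\rho_i\,n_q .$$

*A balanced mixture therefore has a saturated drag $n_{12}=-\frac{J}{2U}[1+O(J/U)]$ in the thermodynamic limit.*

*Proof.* Label the particles. Their displacements are exchangeable. At long times, let the variance of one displacement grow as $2J\gamma t$ and the covariance of two as $2J\gamma't$. Equation (6) gives

$$n_q=\gamma+(V-1)\gamma',\qquad n_{12}=V\rho_1\rho_2\,\gamma',\qquad n_{s,i}+n_{12}=\rho_i\,n_q .$$

Eliminating $\gamma'$,

$$n_{12}=-\rho_1\rho_2\,\frac V{V-1}\,(\gamma-n_q).$$

Appendix C proves $\gamma=2J+O(J^2)$ uniformly in $L$, while Theorem 1 gives $n_q=O(J^3)$. ∎

The coefficient is the one suggested by the superexchange Hamiltonian [2,3]. What the theorem adds is an error bound that is uniform in the volume.

## 4 Correlation Functions

### 4.1 Coherence function

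**Theorem 4.** *Under (1), for small $J$ and lattice distance $r=|x-y|_1\ge1$,*

$$0\le\langle a^\dagger_{i,x}a_{i,y}\rangle\le(CJ)^{r/3}.$$

*Proof.* Insert $e^{-K\tau(H-E)}$, with $K=r+1$, on both sides of $a^\dagger_{i,x}a_{i,y}$ and expand in world lines. All weights are nonnegative.

The charge at $x$ jumps at time zero, so one of the cells $(x,-1)$ and $(x,0)$ is active. By charge conservation, its cluster reaches either $y$ or an end of the time interval. It therefore contains a connected set $\mathcal S$ of $r+1$ cells through that cell. There are at most $C^r$ such sets.

Repeat the proof of Lemma 2, with $Y$ defined for $\mathcal S\cup\{(x,0),(y,-1)\}$. The only new factors are the two inserted operators. Let $B$ be the left-hand side of (7) for a set containing $y$. Then (2) and (7) give $n_y\le C(1+B)$, so $\|a_{i,y}e^{-\tau B}\|\le C$. The same holds at $x$.

The total weight of the histories in which $\mathcal S$ is active is thus at most

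$$Cg^{(r+3)/6}\,g^{-(r+1)/2}=Cg^{-r/3}.$$

Summing over $\mathcal S$ proves the claim. ∎

### 4.2 Antipair coherence

In the setting of Theorem 3 the species part of the state is fully symmetric. Writing $n_x$ for the total occupation, we have for $x\ne y$

$$\langle a^\dagger_{1,x}a_{2,x}\,a^\dagger_{2,y}a_{1,y}\rangle=\frac{N_1N_2}{V(V-1)}\langle n_xn_y\rangle\ge\rho_1\rho_2\,(1-CJ^2).$$

On this line, antipair long-range order coexists with exponentially decaying one-body coherence and with a nonzero saturated drag.

## 5 Conclusions and Outlook

We have proved the $\mp100\%$ drag found in Refs. [6,9] for the exact ground state of the soft-core model. The result holds in every dimension and in every paired lobe, with an exponentially small finite-size error. No effective Hamiltonian is assumed to describe the macroscopic system. Perturbation theory is applied only to blocks of fixed size.

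Two limitations remain. First, the thresholds on $J$ are not evaluated numerically, and the proofs do not reach the tips of the lobes. Second, for $|U_{12}|<U$ we have not shown that $n_{s,1}$ stays positive as $L\to\infty$. Theorem 2 fixes the ratio $\varrho$ unconditionally, but a ratio alone does not exclude an insulator. A volume-independent lower bound would require control of the gapless channel, possibly along the lines of Ref. [13].

## Appendix A: Local fluctuation bound

We prove Lemma 1. Ground states exist by (2). Let $\bar h=\max_x\langle\tilde h_x\rangle$.

A configuration has at most four partners under $T_{xy}$. Each matrix element is at most $1+n_x+n_y$, a quantity conserved by the hop. In each connected pair, at least one configuration, say $\eta'$, has $q_x\ne0$. For $0<s\le1$ we use

$$2|\Psi(\eta)\Psi(\eta')|\le s|\Psi(\eta)|^2+|\Psi(\eta')|^2/s,$$

where $\Psi$ now denotes the ground state of $H'$. Together with (2) and $\mathbb 1(q_x\ne0)\le\tilde h_x/\lambda$, this gives

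$$|\langle T_{xy}\rangle|\le4\Big\langle(1+n_x+n_y)\Big[s+\frac{\mathbb 1(q_x\ne0)}s\Big]\Big\rangle\le C_1\Big(s+\frac{\bar h}s\Big).\tag{A1}$$

Now measure whether $h_x\ge\lambda$ and, if so, reset site $x$ to a state with $h=0$. This operation has three effects on the energy:

- The on-site term decreases by at least $\langle\tilde h_x\rangle/4$.
- The term $W$ increases by at most $\langle\tilde h_x\rangle/8$.
- The hopping terms at $x$ acquire zero expectation, because $x$ is now certainly neutral.

The resulting mixed state cannot lie below the ground-state energy. Hence

$$\bar h\le16d\,\epsilon\,C_1(s+\bar h/s).$$

Taking $s=32dC_1\epsilon$ gives $\bar h\le s^2$. Then (A1) gives $|\langle T_b\rangle|\le2C_1s$. ∎

## Appendix B: Lower bound on the superfluid density

Under the assumptions of Theorem 2 there are two low on-site states, and all others lie at least a constant above them:

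| | $\uparrow$ | $\downarrow$ |
|---|---|---|
| repulsion | $(j+1,\,j)$ | $(j,\,j+1)$ |
| attraction | $(j+1,\,j+1)$ | $(j,\,j)$ |

Take a tube of cross-section $R^{d-1}$ that winds along the first axis. Cut it into blocks with lengths between $R$ and $2R$. A block is *good* if all its sites are $\uparrow$ or $\downarrow$ and both values occur. Otherwise it is *bad*. We fix $\delta=1/400$, then choose $R$ large, then $J$ small and $L\gg R$.

### B.1 Bad blocks are rare

A species-1 hop from $x$ to $y$ has squared amplitude $J^2n_{1,x}(n_{1,y}+1)$ and costs the energy $U(n_{1,y}-n_{1,x}+1)+\sigma(n_{2,y}-n_{2,x})$. The same holds with the species exchanged.

In an isolated block $B$, second-order degenerate perturbation theory therefore gives an XXZ Hamiltonian [2–4]. In units of $J^2$, its exchange amplitude is $-t$ with $t=2(j+1)^2$. Its bond energies are $v_{\uparrow\downarrow}=t-\Gamma$ and

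$$v_{\uparrow\uparrow}=v_{\downarrow\downarrow}=-\frac{4(j+1)^2}U\quad(\sigma=+1),$$

$$v_{\uparrow\uparrow}=-\frac{4(j+1)(j+2)}U,\qquad v_{\downarrow\downarrow}=-\frac{4j(j+1)}U\quad(\sigma=-1).$$

Each $\uparrow$ site also carries the energy $-2\nu$, where we set $\nu=0$ for repulsion. A product state with a fraction $\rho$ of $\uparrow$ has bulk energy density

$$\mathcal E(\rho)=d\big[\rho^2v_{\uparrow\uparrow}+(1-\rho)^2v_{\downarrow\downarrow}-2\rho(1-\rho)\Gamma\big]-2\nu\rho .$$

Our assumptions give $\mathcal E'(0)<0<\mathcal E'(1)$. Therefore

$$e_0=\min\{\mathcal E(0),\mathcal E(1)\}-\min_\rho\mathcal E(\rho)>0.$$

Put $a=e_0R^d/2$. The two polarized states are eigenstates of the XXZ block, and boundary corrections are $O(R^{d-1})$. For large $R$, lowering their energies by $a$ does not change the lowest eigenvalue. Writing $E(\cdot)$ for a ground-state energy, we obtain at this fixed $R$ and for small $J$

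$$E\big(H_B-aJ^2\mathbb 1_{B\text{ bad}}\big)\ge E(H_B)-J^2 .$$

Now take any $m$ blocks and let $H'=H-aJ^2\sum_B\mathbb 1_{B\text{ bad}}$. Lemma 1 applies with $\epsilon=J$. In the ground state of $H'$, each bond on a block boundary therefore has energy at least $-CJ^2$, with $C$ independent of $R$. It follows that

$$E(H')\ge E(H_{\rm rest})+\sum_BE(H_B)-m(CR^{d-1}+1)J^2 .$$

A product trial state shows that the first two terms sum to at least $E$. For large $R$ we conclude that

$$H-E\ge aJ^2\sum_B\big(\mathbb 1_{B\text{ bad}}-\delta\big).\tag{B1}$$

Taking the expectation in $\Psi$ with $m=1$ gives $\mathbb P(B\text{ bad})\le\delta$.

For long runs of bad blocks we use a standard localization estimate; related ground-state tilts appear in Ref. [13]. Let $\beta$ be the fraction of bad blocks among the $m$ chosen ones, and let $\chi=(\beta-\frac12)_+$. A hop changes $\chi$ by at most $2/m$. Applying (B1) and (3) to $\chi\Psi$ gives

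$$\frac{aJ^2m}{4}\,\|\chi\Psi\|^2\le\frac2{m^2}\sum_{b\text{ touching the blocks}}J\langle T_b\rangle\le\frac{CR^dJ^2}m .$$

Thus

$$\mathbb P(m\text{ given blocks are all bad})\le C/m^2.\tag{B2}$$

### B.2 A winding history

Let $\tau_*=J^{-2}$, and let $\omega$ be a tube configuration with at least one good block. Choose a straight line along the tube. Call its first and last sites in each block the left and right *ports*. We construct histories of the tube that start and end at $\omega$, in three stages of duration $\tau_*/3$.

1. In each good block, use nearest-neighbor exchanges to make the left port $\downarrow$ and the right port $\uparrow$.
2. From the right port of each good block, move a species-1 boson along the line to the left port of the next good block. Then move a species-2 boson along the same segment, backward for repulsion and forward for attraction. This exchanges the states of the two ports.
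3. Each good block now has its original number of $\uparrow$ sites. Restore its configuration by exchanges.

One species-1 boson has crossed every section of the tube, so the species-1 displacement is $L$. We compare the weight (5) of these histories with that of a tube frozen at $\omega$. Between moves, the two have the same on-site energy.

*(Exchanges)* – Stages 1 and 3 need at most $C_R$ exchanges per block. Give each exchange its own time slot of length $c_R\tau_*$, and let its second hop follow the first within unit time. Each exchange then contributes a factor at least $c_RJ^2\tau_*=c_R$.

*(Transfers)* – A transfer across $\ell$ bonds consists of $2\ell$ hops. Let the first occur anywhere in an interval of length $\tau_*/6$, and let each later hop follow within time $1/(2\ell)$. The moving boson costs at most $C(1+n_x)$ while it sits at $x$. The transfer thus contributes at least

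$$c\,J^{2(\ell-1)}(2\ell)^{-2\ell}\exp\Big(-C\sum_{x\in\text{segment}}n_x\Big).$$

The ratio of weights is therefore at least $A(\omega)\le1$, where

$$\ln\frac1A=C_RL+2\ln\frac1J\sum(\ell-1)+2\sum\ell\ln(2\ell)+C\sum_{x\in\text{line}}n_x ,$$

and the two middle sums run over the transfers.

The sum $\sum(\ell-1)$ is the total length of the bad blocks, so its mean is at most $\delta L$. By (B2), the logarithm of the length of the bad run through a given block has bounded mean. Hence the mean of $\sum\ell\ln(2\ell)$ is at most $C_RL$.

Let $G$ be the event that some block is good, so that $\mathbb P(G)\ge3/4$. We have shown that

$$\mathbb E\big[\mathbb 1_G\ln(1/A)\big]\le C_RL+2\delta L\ln(1/J).\tag{B3}$$

### B.3 From the history to the stiffness

Let $H^{\rm fr}$ be $H$ without the bonds that touch the tube, and let $\Psi_\omega=\mathbb 1_\omega\Psi$. By Jensen's inequality, the probability that the tube stays frozen at $\omega$ is

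$$p_\omega=\langle\Psi_\omega|e^{-\tau_*(H^{\rm fr}-E)}|\Psi_\omega\rangle\ge\mathbb P(\omega)\,e^{-\tau_*k(\omega)},$$

$$\mathbb P(\omega)\,k(\omega)=J\sum_{b\text{ touching the tube}}\langle\Psi_\omega|T_b|\Psi\rangle\ge0 .$$

Here we used $[\mathbb 1_\omega,H^{\rm fr}]=0$ and $H\Psi=E\Psi$. Lemma 1 gives $\tau_*\mathbb E k\le C_RL$.

Take $\mathbf c=(1,0)$ in (6), and fix the history outside the tube. The frozen and winding histories have the same endpoints, so their values of $M$ differ by exactly $L$. Since $y^2+A(y+L)^2\ge AL^2/2$ for every real $y$,

$$2JV\tau_*\,n_{s,1}\ge\frac{L^2}2\sum_{\omega\in G}A(\omega)\,p_\omega .$$

Apply Jensen's inequality conditionally on $G$ and insert (B3):

$$n_{s,1}\ge J\,e^{-C_RL}\,J^{8\delta L/3}=J\,e^{-C_RL}\,J^{L/150}.$$

For small $J$ and large $L$ this exceeds $J^{L/100}$. ∎

## Appendix C: Mobility of a labeled particle

Here $U=U_{12}=1$. The quantity $2J\gamma$ is the minimum (4) in the sector $(N_1,N_2)=(1,V-1)$, with $\mathbf c=(1,0)$. A state is a pair $(n,z)$, made of the total occupations and the position of the labeled particle. Its probability is $\Psi_0(n)^2n_z/V$, where $\Psi_0$ is the single-species ground state.

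### C.1 Gap at zero momentum

Pin the labeled particle at the origin. The other bosons form a single-species model with $q_x=n_x^{\rm other}-1+\delta_{x,0}$. Lemmas 1 and 2 apply, since their proofs do not use translation invariance. The neutral state of each site is now unique, which allows a disagreement-percolation argument [17].

Take two independent histories over $K$ slabs, and call a cell active if it is active in either. A set $\mathcal S$ is then active with probability at most $(2g^{-1/3})^{|\mathcal S|}$.

Suppose that no cluster joins the first slab to the last. Exchange the two histories on all clusters that meet the first slab. This involution preserves the product of the weights (5). It swaps the initial configurations and leaves the final ones unchanged. Hence, for every function $F$,

$$\big|\operatorname{Cov}\big(F(\eta_0),F(\eta_{K\tau})\big)\big|\le2\|F\|_\infty^2\,V\,(Cg^{-1/3})^K .$$

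Letting $K\to\infty$, the pinned model has a gap of at least $\tau^{-1}\ln(g^{1/3}/C)\ge\lambda/4$ in its particle-number sector.

In the frame of the labeled particle [18], the zero-momentum Hamiltonian is the pinned one plus a hopping term of norm at most $2dJ$. Its gap is therefore at least $\lambda/4-4dJ\ge c$.

The minimizer $f$ of (4) can be chosen translation invariant and with zero mean. Its gradient is an orthogonal projection of $\xi_1$. By (3),

$$c\,\|f\|_2^2\le\frac12\sum_ew\,(\nabla f)^2\le\frac12\sum_ew\,\xi_1^2\le CJ^2.\tag{C1}$$

### C.2 Two-sided estimate

Consider a bond $xy$ along the first axis. Let $\bar w$ be the total weight, in the single-species model, of the hops $(n_x,n_y)=(1,1)\to(0,2)$. Then $\bar w=\sqrt2J\langle Q\rangle$, with $Q=|1,1\rangle\langle0,2|$.

We evaluate $\langle Q\rangle$ from $\langle[H,Q]\rangle=0$. The on-site terms give $-\langle Q\rangle$, and the bond $xy$ gives $\sqrt2J+O(J^3)$. In the terms from adjacent bonds, the ket has a charge at $x$ or $y$. By the Cauchy-Schwarz inequality, (2) and Lemma 1, these terms are $O(J^2)$. Therefore

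$$\bar w=2J^2+O(J^3).$$

*(Lower bound)* – Each such hop $n\to n'$ yields two labeled transitions, $(n,x)\to(n',y)$ and $(n,y)\to(n',y)$. Each has $1/V$ times the single-species weight. Their brackets in (4) differ by $\pm1+f(n,x)-f(n,y)$, so their squares sum to at least

$$\tfrac12-|f(n,x)|-|f(n,y)|.$$

By the Cauchy-Schwarz inequality and (C1), the weighted sum over $n$ of either $f$ term is at most

$$\sqrt2J\,\|f\|_2\,\mathbb P(n_x=0)^{1/2}\le CJ^3 .$$

Summing over the $2V$ oriented bonds and including the reversed transitions gives $2J\gamma\ge2\bar w-CJ^3$.

*(Upper bound)* – Let $\hat e$ be the unit vector along the first axis, and use the trial function

$$f(n,z)=\tfrac12\,\mathbb 1(n_z=2)\big[\mathbb 1(n_{z-\hat e}=0)-\mathbb 1(n_{z+\hat e}=0)\big].$$

Call a state *clean* if all sites within distance two of $z$ are singly occupied. Among transitions with a clean endpoint, only the two types above and their reverses have a nonzero bracket, and it equals $\pm\frac12$. They contribute at most $2\bar w$.

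Every other transition with a nonzero bracket is a hop near $z$ between two states that both contain a nearby charge. Use $2\Psi(\eta)\Psi(\eta')\le\Psi(\eta)^2+\Psi(\eta')^2$, together with (2) and Lemma 1. The total weight of these transitions is then at most $CJ^3$, and their brackets are bounded.

Thus $2J\gamma=2\bar w+O(J^3)$, that is, $\gamma=2J+O(J^2)$. ∎

## References

[1] A. F. Andreev and E. P. Bashkin, Sov. Phys. JETP **42**, 164 (1976).

[2] A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. **90**, 100401 (2003).

[3] E. Altman, W. Hofstetter, E. Demler and M. D. Lukin, New J. Phys. **5**, 113 (2003).

[4] A. Kuklov, N. Prokof'ev and B. Svistunov, Phys. Rev. Lett. **92**, 050402 (2004).

[5] Y.-G. Zheng et al., *Observation of counterflow superfluidity in a two-component Mott insulator*, arXiv:2403.03479.

[6] K. Sellin and E. Babaev, Phys. Rev. B **97**, 094517 (2018).

[7] D. Contessi, D. Romito, M. Rizzi and A. Recati, *Collisionless drag for a one-dimensional two-component Bose-Hubbard model*, arXiv:2009.09504.

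[8] T. G. Kiely, C. Zhang and E. J. Mueller, *Vacancy-assisted superfluid drag*, arXiv:2502.00542.

[9] V. E. Colussi, F. Caleffi, C. Menotti and A. Recati, *Quantum Gutzwiller approach for the two-component Bose-Hubbard model*, arXiv:2110.13095.

[10] H. Watanabe, *Insensitivity of bulk properties to the twisted boundary condition*, arXiv:1803.06558.

[11] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[12] R. Fernández, J. Fröhlich and D. Ueltschi, *Mott transition in lattice boson models*, arXiv:math-ph/0509060.

[13] A. Mishra and A. Senthilkumar, *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527.

[14] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

[15] W. Kohn, Phys. Rev. **133**, A171 (1964).

[16] E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. **89**, 220403 (2002).

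[17] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).

[18] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953).
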